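\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Affine quermassintegrals in small codimension]
{Lutwak's monotonicity conjecture for affine quermassintegrals holds in small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lutwak conjectured in 1988 that the normalized affine quermassintegrals of a
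convex body $K\subset\R^n$ satisfy
\[
        I_{m,-n}(K)^{1/m}\ge I_{k,-n}(K)^{1/k},\qquad 1\le m<k\le n .
\]
The case $k=n$ is the theorem of Milman and Yehudayoff. Chen, Li and Wang
recently showed that, for any fixed dimensions $m<k$, the inequality fails
once $n$ is large.

We prove that the opposite happens when the codimensions are fixed. There is an
absolute constant $\varepsilon>0$ such that, for all large $n$, the inequality
holds for every convex body whenever $n-n^\varepsilon\le m<k\le n$. Equality
holds only for ellipsoids. To our knowledge these are the first cases of the
conjecture with $2\le m<k<n$.
\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K\subset\R^n$, $1\le j\le n$ and $p\neq0$, put
\begin{equation}\label{eq:I-def}
    I_{j,p}(K)=\left(
      \frac{\int_{G_{n,j}}|P_EK|^p\,dE}{\int_{G_{n,j}}|P_EB_K|^p\,dE}
    \right)^{1/p}.
\end{equation}
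Here $P_E$ is the orthogonal projection onto $E$, the Grassmannian $G_{n,j}$
carries its invariant probability measure, $|\cdot|$ is volume, and $B_K$ is a
ball with $|B_K|=|K|$. The exponent $p=1$ gives the classical quermassintegrals,
and Alexandrov's inequalities say that $I_{j,1}(K)^{1/j}$ is non-increasing in
$j$. The exponent $p=-n$ gives Lutwak's affine quermassintegrals
\cite{Lutwak1984}, whose affine invariance is due to Grinberg \cite{Grinberg}.
Lutwak \cite{Lutwak1988} conjectured that they obey the same monotonicity:
\begin{equation}\label{eq:conj}
        I_{m,-n}(K)^{1/m}\ge I_{k,-n}(K)^{1/k},\qquad 1\le m<k\le n .
\end{equation}
See also \cite[Problem 9.5]{Gardner} and \cite[Conjecture 1.6]{MY}.

For $k=n$, inequality \eqref{eq:conj} reads $I_{m,-n}(K)\ge1$. The case $m=1$
follows from the Blaschke--Santal\'o inequality, the case $m=n-1$ is Petty's
projection inequality \cite{Petty}, and the general case was proved by Milman
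and Yehudayoff \cite{MY} by Steiner symmetrization. When $k<n$, symmetrization
decreases both sides of \eqref{eq:conj}, and the statement is not always true.
Chen, Li and Wang \cite{CLW} found perturbations of the ball that violate it
whenever $k<n$ and $n>(m+2)(k+2)-2$. They also proved it for $n=3$ and for
$(m,k,n)=(1,2,4)$. Their positive results rest on the polar body, which encodes
one-dimensional projections. We know of no earlier triple with $2\le m<k<n$ for
which \eqref{eq:conj} has been proved.

We show that in high dimension a long final segment of Lutwak's chain is true.

\begin{theorem}\label{thm:main}
There are absolute constants $\varepsilon\in(0,1)$ and $n_0$ with the following
property. If $n\ge n_0$ and $n-n^\varepsilon\le m<k\le n$, then every convex
body $K\subset\R^n$ satisfies
\[
        I_{m,-n}(K)^{1/m}\ge I_{k,-n}(K)^{1/k}.
\]
Equality holds if and only if $K$ is an ellipsoid.
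\end{theorem}

Thus \eqref{eq:conj} is false for large $n$ when $m$ and $k$ are fixed, and true
for large $n$ when $n-m$ and $n-k$ are fixed. No symmetry, smoothness or
closeness to a ball is assumed. We have not computed $\varepsilon$ or $n_0$,
and the theorem says nothing about larger codimensions.

Theorem~\ref{thm:main} follows from a stronger estimate. It bounds each step of
the chain from below by the deficits in Petty's inequality for the projections
of the body.

\begin{theorem}\label{thm:gap}
Let $n\ge n_0$ and $n-n^\varepsilon\le k\le n-1$. For every convex body
$K\subset\R^n$ there are $T\in GL(n)$ and a probability measure $\nu$ on
$G_{n,k}$, with a continuous positive density, such that
\begin{equation}\label{eq:gap}
   \log\frac{I_{k-1,-n}(K)^{1/(k-1)}}{I_{k,-n}(K)^{1/k}}
   \ge\frac1{2(k-1)}\int_{G_{n,k}}\log I_{k-1,-k}(P_FTK)\,d\nu(F).
\end{equation}
The integrand is computed inside $F$, and it is non-negative.
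\end{theorem}

We now describe the proof. As in \cite{Lutwak1988,MY}, we apply Petty's
inequality inside each $F\in G_{n,k}$. It controls a moment of order $-k$,
whereas we need the moment of order $-n$. Changing the exponent produces an
error term $u(P_FK)$, which is not affine invariant. Petty's inequality itself
produces a gain, its deficit $b(P_FK)$. The task is to find one position of $K$
in which the gain exceeds the error on average.

This cannot be done one subspace at a time, because a non-round ellipsoid has
no gain but a positive error. We show that this is the only obstruction: the
error is controlled by the gain and by the distance of the covariance of $P_FK$
from the identity. Next we show that a small Petty deficit forces the
covariance to nearly commute with further projections. For two independent
subspaces $F,F'$, the covariances of $P_FK$ and $P_{F'}K$ therefore nearly
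agree on $F\cap F'$, which is almost all of both. So they nearly come from a
single quadratic form on $\R^n$, and a fixed point argument selects a position
in which this form is Euclidean. Every estimate has to be linear in the
deficit, because the two sides of \eqref{eq:conj} can be arbitrarily close.

Several tools come from earlier work. The passage from projection bodies to
centroid bodies is due to Petty and Lutwak \cite{Petty,Lutwak1986}. The use of
Brenier's map for isoperimetric stability follows Figalli, Maggi and Pratelli
\cite{FMP}. Eldan and Klartag \cite{EK} showed that a small Brunn--Minkowski
deficit constrains covariances in high dimension, and Lemma~\ref{lem:iso} is in
that spirit. Conditioning on a Gaussian observation is the idea behind Eldan's
localization \cite{Eldan}. A stability version of Petty's inequality was proved
by B\"or\"oczky \cite{Boroczky}, with an exponent that grows with the
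dimension, so we prove the form that we need. We also use Klartag's logarithmic
bound in the Kannan--Lov\'asz--Simonovits problem \cite{Klartag}. The recent
dimension-free bound \cite{BKL} is not required.

Section~\ref{sec:pre} fixes the notation and lists the facts that we quote.
Section~\ref{sec:reduction} derives the inequality between gain and error.
Sections~\ref{sec:iso} and~\ref{sec:petty} estimate the error, and
Section~\ref{sec:proj} compares the covariances of a body and of its
projections. Both theorems are proved in Section~\ref{sec:proof}. The last
section extends Theorem~\ref{thm:main} to the other negative integer exponents.

\section{Preliminaries}\label{sec:pre}

Throughout, $N=n^\varepsilon$, $1\le q\le N$ and $k=n-q$. The letters $c,C$
denote positive absolute constants. We write $A\lesssim B$ if $A\le N^CB$ for
all $n\ge n_0(\varepsilon)$, where $C$ does not depend on $\varepsilon$. In
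particular $q\lesssim1$ and $\log n\lesssim1$. Only finitely many powers of $N$
occur in the paper. We choose $\varepsilon$ so small that each of them is at
most $n^{1/100}$, and then choose $n_0$ large.

Integrals over spheres and Grassmannians use the invariant probability measure
$\sigma$. For matrices and tensors, $\|\cdot\|$ is the Hilbert--Schmidt norm. A
matrix on a subspace is extended by zero on the orthogonal complement. For a
positive definite matrix $A$ put $\Psi(A)=\tr(A-I)-\log\det A$. Then
\begin{equation}\label{eq:Psi}
  \frac{\|A-I\|^2}{2\max(1,\|A\|_{\op})}\le\Psi(A)\le\max(1,\|A^{-1}\|_{\op})\,\|A-I\|^2 .
\end{equation}

Let $B^d$ be the unit ball of $\R^d$ and $\kappa_d=|B^d|$. For a
$d$-dimensional convex body $L$, let $v(L)=(|L|/\kappa_d)^{1/d}$ be its volume
radius, $S(L)$ its surface area, and $\Cov(L)$ the covariance matrix of the
uniform measure on $L$. Set
\[
  \Sigma(L)=\frac{d+2}{n+2}\Cov(L),\qquad a(L)=\|\Sigma(L)-I\|^2,\qquad
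  \beta(L)=d\Big(\frac{S(L)}{S(B_L)}-1\Big).
\]
With $R=\sqrt{n+2}$ we have $\Sigma(RB^d)=I$ for every $d$. If $T$ is invertible
and $G$ is a subspace, then
\begin{equation}\label{eq:transf}
  \ip{\Sigma(P_GTL)\xi}{\xi}=\ip{\Sigma(P_{T^tG}L)T^t\xi}{T^t\xi},\qquad \xi\in G .
\end{equation}
We call $L$ \emph{admissible} if $0\le n-d\lesssim1$, $a(L)\lesssim1$ and
$\|\Sigma(L)^{-1}\|_{\op}\lesssim1$. The exponents of $N$ in a conclusion about
an admissible body depend only on the exponents in this definition, and those
will always be absolute.

For $L\subset\R^k$ put $f_L(\theta)=\kappa_{k-1}/|P_{\theta^\perp}L|$ for
$\theta\in\mathbb S^{k-1}$. The \emph{gain} and the \emph{error} are
\[
   b(L)=k\log I_{k-1,-k}(L),\qquad
   u(L)=k^2\log\frac{\|f_L\|_{k+2q}}{\|f_L\|_k}\ge0 .
\]
Petty's inequality states that $b(L)\ge0$, with equality only for ellipsoids.
The gain is affine invariant, and
\begin{equation}\label{eq:fk}
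   \|f_L\|_k=e^{-b(L)/k}\,v(L)^{1-k}.
\end{equation}

We write $H(\pi|\pi_0)$ for relative entropy and $H(\pi)=H(\pi|\sigma)$. Recall
that
\begin{equation}\label{eq:gibbs}
   \E_\pi g\le H(\pi|\pi_0)+\log\E_{\pi_0}e^{g}.
\end{equation}
We use the following known facts. In (F1)--(F3) the underlying measure is a
log-concave probability measure with density $\rho$ on $\R^d$, where $d\le2n$.
See \cite{BGVV} for background.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item (Klartag \cite{Klartag}.) If $\Cov\preceq\lambda I$ and
$\Lambda=C\sqrt{\lambda\log n}$, then
$\E|g-\operatorname{med}g|\le\Lambda\,\E|\nabla g|$ and
$\Var g\le\Lambda^2\,\E|\nabla g|^2$. Consequently, if $g$ is $1$-Lipschitz and
$\PP(g>s)\le\frac12$, then $\PP(g>s+t)\le e^{-t/\Lambda}\PP(g>s)$. For
vector-valued $V$ we have $\E|V-\E V|\le C\Lambda\,\E\|DV\|$, as one sees by
pairing $V$ with a Gaussian vector and averaging.
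\item (\cite{Klartag,BGVV}.)
$c^d\le\|\rho\|_\infty\sqrt{\det\Cov}\le(C\sqrt{\log n})^d$.
\item (\cite{CW,BGVV}.) For $p\ge1$, polynomials of degree at most two satisfy
$\|Q\|_p\le Cp^2\|Q\|_{1/2}$, and seminorms satisfy $\|g\|_p\le Cp\|g\|_1$.
\item (Berwald \cite{Berwald}.) A concave function $\ell\ge0$ on a convex body
satisfies $\E\ell^p\le p!\,(\E\ell)^p$ for the uniform measure and $p\in\mathbb N$.
\item (Otto--Villani \cite{OV}, since $G_{d,j}$ has Ricci curvature $d-2$.) For
$d\ge3$, any probability measure $\pi$ on $G_{d,j}$ can be coupled with $\sigma$
so that $\E\|P_G-P_{G'}\|^2\le CH(\pi)/d$. In particular
\begin{equation}\label{eq:opnorm}
   \|\E_\pi P_{G^\perp}\|_{\op}\le C\,(d-j+H(\pi))/d .
\end{equation}
\end{enumerate}
The Brunn--Minkowski, Minkowski and Alexandrov--Fenchel inequalities and
Kubota's formula are used as in \cite{Schneider}.

The first lemma is a rough comparison between a projection and a marginal.

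\begin{lemma}\label{lem:rough}
Let $L\subset\R^d$ be admissible and let $G$ be a subspace of codimension
$r\le2N$. Let $\rho_0$ be the uniform measure on $P=P_GL$, and let $\rho_1$ be
the image under $P_G$ of the uniform measure on $L$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\|Q\|_{L^2(\rho_0)}\lesssim\|Q\|_{L^2(\rho_1)}\lesssim\|Q\|_{L^2(\rho_0)}$
for polynomials $Q$ of degree at most two.
\item $P$ is admissible, and $\|\Sigma(P)-P_G\Sigma(L)P_G\|\lesssim1$. If $L$ is
centered, the centroid of $P$ has norm $\lesssim1$.
\item $|P_{e^\perp}P|/|P|\lesssim|P_{e^\perp}L|/|L|$ for unit vectors $e\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Brunn's theorem, $d\rho_1/d\rho_0=\ell^r$ with $\ell$ concave. The set
$\{\ell\ge t\max\ell\}$ contains a translate of $(1-t)P$, so
$\rho_0(\ell<t\max\ell)\le dt$. Hence
\begin{equation}\label{eq:two-entropies}
  H(\rho_1|\rho_0)+H(\rho_0|\rho_1)=r(\E_1\log\ell-\E_0\log\ell)\le r(1+\log d)\lesssim1 .
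\end{equation}
If $\|Q\|_{L^2(\rho_0)}=1$, then $\E_0\exp(c|Q|^{1/2})\le2$ by (F3). So
$\E_1|Q|^{1/2}\lesssim1$ by \eqref{eq:gibbs}, and
$\|Q\|_{L^2(\rho_1)}\lesssim1$ by (F3). The other direction is symmetric. This
proves (a).

Center $L$. Applying (a) to affine functions bounds the centroid of $P$ and the
operator norms of $\Cov(P)^{\pm1}$. For $Q=\ip{Ax}{x}-\E_1\ip{Ax}{x}$, (F1)
gives $\|Q\|_{L^2(\rho_1)}\lesssim\|A\|$, so $|\E_0Q|\lesssim\|A\|$. Thus
$\|\Cov(P)-P_G\Cov(L)P_G\|\lesssim1$. The normalizing factors in $\Sigma$ differ
from $1$ by $\lesssim1/n$, and (b) follows.

Let $\chi(x)$ be the length of the chord of $P$ through $x$ parallel to $e$, and
let $\bar\chi=|P|/|P_{e^\perp}P|$. Applying (F4) on $P_{e^\perp}P$ gives
$\E_0\chi^p\le(p+1)!\,\bar\chi^p$, so $\E_0e^{\chi/2\bar\chi}\le4$. By
\eqref{eq:gibbs} and \eqref{eq:two-entropies}, $\E_1\chi\lesssim\bar\chi$. On
the other hand, chords of $L$ parallel to $e$ project isometrically into chords
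of $P$. By Cauchy--Schwarz, $\E_1\chi\ge|L|/|P_{e^\perp}L|$. This proves (c).
\end{proof}

\section{A formula for the gain and the error}\label{sec:reduction}

For $K\subset\R^n$ put
\[
  \phi_j(K)=\Big(\int_{G_{n,j}}v(P_EK)^{-jn}\,dE\Big)^{-1/(jn)}=v(K)\,I_{j,-n}(K)^{1/j}.
\]
Let $m=k-1$, and let $\mu$ be the probability measure on $G_{n,m}$ with density
proportional to $|P_EK|^{-n}$. Choose $E$ according to $\mu$, and then choose
$F\in G_{n,k}$ uniformly among the subspaces containing $E$. Let $\nu=\nu_K$ be
the law of $F$. Writing $f_F=f_{P_FK}$, we have
\begin{equation}\label{eq:nu}
   d\nu(F)=\phi_m(K)^{mn}\,\|f_F\|_n^n\,dF .
\end{equation}
Denote by $\bar a,\bar b,\bar u$ the $\nu$-averages of $a(P_FK)$, $b(P_FK)$ and
$u(P_FK)$.

\begin{proposition}\label{prop:reduction}
Every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq:reduction}
   m\log\frac{\phi_m(K)}{\phi_k(K)}\ge\frac{k\bar b-\bar u}{k^2},
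   \qquad H(\nu)\le2\bar u .
\end{equation}
\end{proposition}

\begin{proof}
Write $b,u$ for the values at $P_FK$. Since $n\le k+2q$, \eqref{eq:fk} gives
\[
   \|f_F\|_n\le e^{(u-kb)/k^2}\,v(P_FK)^{-m}.
\]
By H\"older's inequality and \eqref{eq:nu},
\[
  \phi_k^{-mn}\ge\int v(P_FK)^{-mn}\,dF\ge\phi_m^{-mn}\,\E_\nu\, e^{n(kb-u)/k^2}.
\]
Jensen's inequality now gives the first claim.

Let $H_F$ be the entropy of the conditional law of $E$ given $F$, relative to
the uniform measure on hyperplanes of $F$. The chain rule gives
$H(\mu)=H(\nu)+\E_\nu H_F$. Take $q+1$ independent standard Gaussian vectors in
$\R^n$, and reweight their joint law by the density of $\mu$ at the orthogonal
complement of their span. The new law has relative entropy $H(\mu)$, and the
orthogonal complement of any $q$ of the vectors has law $\nu$. Han's inequality
\cite[Chapter 4]{BLM} says that, relative to a product measure, the $q+1$
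marginals obtained by omitting one coordinate have total entropy at most $q$
times that of the whole. Hence $(q+1)H(\nu)\le qH(\mu)$, that is,
$H(\nu)\le q\,\E_\nu H_F$.

The function $\psi(p)=\log\int f_F^p$ is convex, and $n+q=k+2q$. Therefore
\[
  H_F=n\psi'(n)-\psi(n)\le\frac{n(n+q)}{q}\log\frac{\|f_F\|_{n+q}}{\|f_F\|_n}\le\frac{2u}{q}.
\]
This proves the second claim.
\end{proof}

\section{The isoperimetric deficit and the covariance}\label{sec:iso}

\begin{lemma}\label{lem:iso}
Let $L\subset\R^d$ be a convex body with $n/2\le d\le n$, $v(L)=R$ and
$\beta=\beta(L)\le d$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $|P_{e^\perp}L|\le C\sqrt{1+\beta}\,|L|$ for unit vectors $e$, and
$\|\Sigma(L)^{-1}\|_{\op}\le C(1+\beta)$.
\item If $\beta\le1$, then $a(L)\lesssim\beta$.
\item $\Psi(\Sigma(L)^{-1})\lesssim n^{7/8}\beta(1+\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
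We may assume that $L$ is centered. Put $B=RB^d$, so that $S(B)=d|L|/R$. Let
$x$ be uniformly distributed in $L$, and let $S_L$ be the surface area measure.

(a) Stretching $L$ by the factor $2$ along $e$ gives a body with surface area
$2\int(1-\frac34\ip{\theta}{e}^2)^{1/2}dS_L$. This is at least $2^{1-1/d}S(B)$
by the isoperimetric inequality. Hence
$\int\ip{\theta}{e}^2dS_L\le C(1+\beta)S(B)/d$. The first claim follows from
$|P_{e^\perp}L|=\frac12\int|\ip{\theta}{e}|\,dS_L$ and Cauchy--Schwarz.
Conditioning on the chord through $x$ parallel to $e$ gives
$\Var\ip{x}{e}\ge\frac1{12}(|L|/|P_{e^\perp}L|)^2$, which is the second claim.

\smallskip
\emph{Large eigenvalues.} The function $t\mapsto v(L+tB)$ is concave, with
derivative $R(1+\beta/d)$ at $0$. So $|\frac12(L+B)|\le e^{\beta/2}|L|$. Let $W$
be spanned by the eigenvectors of $\Cov(L)$ with eigenvalue greater than $N$,
and let $r=\dim W$. Let $\rho$ and $\rho_B$ be the marginal densities of $L$ and
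$B$ on $W$. The fiber of $\frac12(L+B)$ over $y/2$ contains the average of the
fiber of $L$ over $y$ and the fiber of $B$ over $0$. By Brunn--Minkowski,
\[
  e^{\beta/2}\ge2^{-r}\int_W\sqrt{\rho(y)\rho_B(0)}\,dy\ge2^{-r}\sqrt{\rho_B(0)/\|\rho\|_\infty}.
\]
By (F2), $N^r\le\det(\Cov(L)|_W)\le e^{2\beta}(C\log n)^r$. As $N/\log n$ is
large,
\begin{equation}\label{eq:large}
   r\le\tfrac23\beta,\qquad \log\det(\Cov(L)|_W)\lesssim\beta .
\end{equation}

\emph{Transport.} Let $\Phi:L\to B$ be Brenier's volume-preserving map. It is
the gradient of a convex function, and it is smooth in the interior of $L$
\cite{Caffarelli}. The divergence theorem gives
$\E\tr D\Phi\le R\,S(L)/|L|=d+\beta$. Since $\det D\Phi=1$, we get
$\E\Psi(D\Phi)\le\beta$. Put $\omega(t)=\min(t,t^2)$ and $M=\|D\Phi-I\|$. We
have $\lambda-1-\log\lambda\ge c\,\omega(|\lambda-1|)$, and
$s\mapsto\omega(\sqrt s)$ is subadditive. Hence
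\begin{equation}\label{eq:M}
   \E\,\omega(M)\le C\beta,\qquad \E M\le C(\sqrt\beta+\beta).
\end{equation}

(b) Here $r=0$, so $\Cov(L)\preceq NI$ and (F1) holds with
$1\le\Lambda\lesssim1$. Let $w=|\Phi(x)-x|$. By (F1) and \eqref{eq:M},
$\E w\lesssim\sqrt\beta$, so a median $w_0$ of $w$ is $\lesssim\sqrt\beta$. Let
$\Omega(t)=\sqrt{1+t^2}-1$, which is comparable to $\omega$ and satisfies
$\Omega'\le1$ and $\Omega'^2\le2\Omega$. The function $z=\Omega((w-w_0)_+)$ has
median zero, and $|\nabla z|\le\Omega'M$. Where $M\le1$ we use
$\Omega'M\le z/(2\Lambda)+\Lambda M^2$, and elsewhere we use $\Omega'M\le M$.
Then (F1) gives $\E z\le\frac12\E z+\Lambda^2\E\,\omega(M)$. Therefore
$\E\,\omega(w)\lesssim\beta$.

Let $A$ be symmetric with $\|A\|=1$, and put $Y=|Ax|+|A\Phi(x)|$. Then
$\|Y\|_p\lesssim p$ by (F3), and
\[
   |\tr A(\Cov(B)-\Cov(L))|\le\E[wY].
\]
The part of this expectation where $w\le1$ is $\lesssim\sqrt\beta$ by
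Cauchy--Schwarz. For the rest, take $p=\log n$ and use $\|w\|_2\le n$:
\[
  \E[wY;\,w>1]\le\E[w;\,w>1]^{1-1/p}\,\|w\|_2^{1/p}\,\|Y\|_{2p}\lesssim\sqrt\beta .
\]
This proves (b).

(c) For $\beta\le1$ the claim follows from (a), (b) and \eqref{eq:Psi}. Let
$\beta\ge1$. Put $s=n^{3/4}$ and $y=x+\sqrt s\,\gamma$, where $\gamma$ is an
independent standard Gaussian vector. Let $x'$ be a conditionally independent
copy of $x$ given $y$. The conditional law is log-concave, with covariance at
most $sI$ by the Brascamp--Lieb inequality. So (F1) and \eqref{eq:M} give
\begin{equation}\label{eq:pair}
  \E\,|(\Phi(x)-\Phi(x'))-(x-x')|\lesssim n^{3/8}\beta .
\end{equation}
The mutual information of $x$ and $x'$ is at most that of $x$ and $y$. By
\eqref{eq:large}, it is at most
\[
  \tfrac12\log\det(I+\Cov(L)/s)\lesssim n^{1/4}+\beta .
\]

Fix a subspace $V\subset W^\perp$. If $x$ and $x'$ were independent, (F1) would
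give exponential concentration of $|P_V(x-x')|$ at scale $\lesssim1$ about its
$L^2$ norm $(2\tr P_V\Cov(L))^{1/2}$. By \eqref{eq:gibbs}, its true expectation
differs from this number by $\lesssim n^{1/4}+\beta$. The same argument applies
to the pair $\Phi(x),\Phi(x')$, with $B$ in place of $L$. Together with
\eqref{eq:pair}, this gives
\[
  \big|(\tr P_V\Cov(L))^{1/2}-(\tr P_V\Cov(B))^{1/2}\big|\lesssim n^{3/8}\beta .
\]
Both square roots are $\lesssim\sqrt n$, so
$|\tr P_V(\Sigma(L)-I)|\lesssim n^{7/8}\beta$. Take for $V$ the positive and
then the negative spectral subspace of $\Sigma(L)-I$ in $W^\perp$. The
eigenvalues $\lambda_i$ of $\Sigma(L)$ on $W^\perp$ then satisfy
$\sum|\lambda_i-1|\lesssim n^{7/8}\beta$. By (a),
$\lambda_i^{-1}-1+\log\lambda_i\le C(1+\beta)|\lambda_i-1|$. The eigenvalues on
$W$ contribute $\lesssim\beta$ by \eqref{eq:large}.
\end{proof}

\section{The polar projection body and the error term}\label{sec:petty}

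Let $L\subset\R^k$, and put $f=f_L$, $\lambda=\int f^{k+1}/\int f^k$ and
$\hat x=x/|x|$. The function $\|x\|_*=\lambda|x|/f(\hat x)$ is a norm, whose
unit ball is a dilate of the polar projection body of $L$. Let $X=X_L$ have
density proportional to $e^{-\|x\|_*}$, and let $X_0$ have density proportional
to $e^{-|x|}$. In polar coordinates $X=\Gamma\varrho\,\theta$. Here $\theta$ has
density proportional to $f^k$, $\varrho=f(\theta)/\lambda$, and $\Gamma$ is an
independent Gamma variable with shape $k$. Thus $\E\varrho=1$ and
$\E|X|=\E\|X\|_*=k$. The relative entropy of $X$ with respect to $X_0$ is
\begin{equation}\label{eq:D}
   \D(L)=k\log\frac{\lambda}{\|f\|_k}=\log\E\varrho^{-k}.
\end{equation}
For $T\in GL(k)$, the vector $X_{TL}$ is distributed as $kTX/\E|TX|$. Hence
\begin{equation}\label{eq:DT}
   \D(TL)=\D(L)+k\log(\E|TX|/k)-\log|\det T| .
\end{equation}
Call $L$ \emph{balanced} if $\E\,|X|\,\hat X\otimes\hat X=I$. Minimizing
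$\E|TX|$ over $SL(k)$ shows that every body has a balanced linear image.
Rotations and dilations preserve this property.

\subsection{A stability estimate for Petty's inequality}

\begin{lemma}\label{lem:petty}
If $L\subset\R^k$ is balanced, then $ckI\preceq\Cov(X)\preceq CkI$ and
$\D(L)\le2b(L)$. If also $b(L)\le k$, then $\beta(L)\le Cb(L)$.
\end{lemma}

\begin{proof}
Assume $v(L)=1$, and write $b,\beta,\D$ for the values at $L$.

\emph{Moments.} For a unit vector $e$, Cauchy--Schwarz gives
\[
  (\E|\ip Xe|)^2\le\E|X|\cdot\E[\ip Xe^2/|X|]=k .
\]
So $\Cov(X)\preceq CkI$ by (F3). By (F1),
$\PP(|X|\le k/2)\le C\exp(-c\sqrt{k/\log k})$. Splitting the identity
$1=\E[\ip Xe^2/|X|]$ according to this event gives $\E\ip Xe^2\ge k/4$.

Let $X'$ be an independent copy of $X$, and let $\tau=\ip{\hat X}{\hat X'}$. The
same small-ball estimate and (F3) give, for each fixed $p$,
\begin{equation}\label{eq:moments}
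   \|\tau\|_p\le C_pk^{-1/2},\qquad \big\||X|\big\|_p\le C_pk .
\end{equation}
All these bounds also hold for $X_0$, since the ball is balanced.

\emph{A centroid body.} Define $h(\xi)=\E|\ip X\xi|/\E|\ip{X_0}{e_1}|$. The
denominator equals $2\kappa_{k-1}/\kappa_k$, which is comparable to $\sqrt k$.
We have $\int h\,d\sigma=1$, and $c\le h\le C$ on the sphere. By Cauchy's
projection formula, \eqref{eq:fk} and \eqref{eq:D},
\begin{equation}\label{eq:pairing}
   \frac1{k\kappa_k}\int h\,dS_L=\frac{\E\|X\|_*}{k\lambda}=\frac1\lambda=e^{(b-\D)/k}.
\end{equation}
We claim that for every fixed $\eta>0$ and all large $k$,
\begin{equation}\label{eq:energy}
   \mathcal E:=\int_{\mathbb S^{k-1}}|\nabla h(\theta)-\theta|^2\,d\sigma\le\eta\,\D/k ,
\end{equation}
where $\nabla$ is the gradient in $\R^k$.

The gradient of $\E|\ip X\xi|$ is $\E[X\operatorname{sgn}\ip X\xi]$. We use the
identity
\[
  \int\ip x{x'}\operatorname{sgn}\ip x\theta\operatorname{sgn}\ip{x'}\theta\,d\sigma
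  =\tfrac2\pi|x||x'|\,t\arcsin t,\qquad t=\ip{\hat x}{\hat x'} .
\]
The even power series of $t\arcsin t$ has non-negative coefficients with finite
sum. Therefore
\[
  \mathcal E\le\frac Ck\sup_{j\ge1}\|M_j\|^2,\qquad
  M_j=\E\,|X|\hat X^{\otimes2j}-\E\,|X_0|\hat X_0^{\otimes2j}.
\]
Since $L$ is balanced, $M_1=0$. For $j\ge2$, \eqref{eq:moments} gives
$\|\E|X|\hat X^{\otimes2j}\|^2\le\E|X||X'|\tau^4\le C$, so $\|M_j\|\le C$. This
proves \eqref{eq:energy} when $\D\ge C/\eta$.

For smaller $\D$, let $A$ be a symmetric tensor of order $2j$ with $\|A\|=1$,
and put $g(x)=|x|\ip{A}{\hat x^{\otimes2j}}$. We bound the operator norm of a
second moment matrix by its Hilbert--Schmidt norm. For $j\ge3$ this gives
\[
  \E g(X)^2\le(\E|X|^2|X'|^2\tau^{12})^{1/2}\le C/k .
\]
For $j=2$ we have $|\nabla g|\le7|A(\hat x,\hat x,\hat x,\cdot)|$, so
$\E|\nabla g(X)|^2\le C(\E\tau^6)^{1/2}\le Ck^{-3/2}$. By (F1), in both cases
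the variances $V$ of $g(X)$ and $V_0$ of $g(X_0)$ are at most
$Ck^{-1/2}\log k$.

Let $\rho,\rho_0$ be the two densities and $\alpha=\int\sqrt{\rho\rho_0}$.
Jensen's inequality gives $\alpha\ge e^{-\D/2}$. Also
\[
  \Big|\int\sqrt{\rho\rho_0}\,(g-\E g(X_0))\Big|
  =\Big|\int(\sqrt\rho-\alpha\sqrt{\rho_0})\sqrt{\rho_0}\,(g-\E g(X_0))\Big|
  \le\sqrt{(1-\alpha^2)V_0},
\]
and the same holds with the roles exchanged. Subtracting, we obtain the
Hellinger form of the Chapman--Robbins bound,
\[
   |\E g(X)-\E g(X_0)|^2\le(e^{\D}-1)(\sqrt V+\sqrt{V_0})^2 .
\]
Thus $\|M_j\|^2\le C(e^\D-1)k^{-1/2}\log k$. This proves \eqref{eq:energy} for
$\D\le C/\eta$ and large $k$.

\emph{Two applications of Minkowski's inequality.} For orthogonal unit vectors
$\xi,\zeta$, the second derivative of $\E|\ip X\xi|$ in the direction $\zeta$ is
$2\int_{\xi^\perp}\ip x\zeta^2\rho(x)\,dx$. Every two-dimensional marginal of
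$X/\sqrt k$ is even and log-concave with covariance comparable to $I$, so its
density is at least $c$ on a disc of radius $c$. Hence $D^2h(\xi)\succeq cI$ on
$\xi^\perp$.

Consequently there is an absolute $c_0>0$ such that, for $t\in\{1,1+c_0\}$, the
function $h_t=th-(t-1)|\cdot|$ is the support function of a convex body $Z_t$,
and
\[
  D^2(h_t^2/2)=h_tD^2h_t+\nabla h_t\otimes\nabla h_t\succeq cI .
\]
The Legendre transform of $h_t^2/2$ is $\|\cdot\|_{Z_t}^2/2$. Strong convexity
therefore gives, for unit $\theta$,
\[
  \|\theta\|_{Z_t}^2\le2-h_t(\theta)^2+C|\theta-h_t(\theta)\nabla h_t(\theta)|^2
  \le2-h_t(\theta)^2+C|\nabla h(\theta)-\theta|^2 .
\]
In the last step we used $h_t(\theta)-1=\ip{\nabla h_t(\theta)-\theta}{\theta}$
and $|\nabla h_t|\le C$. Since $\int h_t^2\ge(\int h_t)^2=1$, Jensen's
inequality and \eqref{eq:energy}, with $\eta$ a small absolute constant, give
\[
  v(Z_t)\ge\Big(\int\|\theta\|_{Z_t}^2\,d\sigma\Big)^{-1/2}\ge e^{-C\mathcal E}\ge e^{-\D/2k}.
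\]
Minkowski's inequality for $L$ and $Z_t$, together with \eqref{eq:pairing}, now
yields
\[
   t\,e^{(b-\D)/k}-(t-1)(1+\beta/k)\ge e^{-\D/2k}.
\]
The choice $t=1$ gives $\D\le2b$. The choice $t=1+c_0$ then gives
$c_0\beta/k\le(1+c_0)(e^{b/k}-1)+b/k$, which is the last claim.
\end{proof}

\subsection{The error estimate}

\begin{proposition}\label{prop:error}
Every admissible $L\subset\R^k$ satisfies
\[
   u(L)\lesssim a(L)+n^{31/32}\,b(L).
\]
\end{proposition}

\begin{proof}
Write $a,b,u$ for the values at $L$, and let $p=2q$. An isotropic body in $\R^k$
lies between balls of radii $1$ and $k+1$ \cite{BGVV}. If $\ell$ is the length
of the longest chord of $L$ parallel to $e$, then
$|L|\le\ell\,|P_{e^\perp}L|\le k|L|$. So admissibility gives
$\max f_L/\min f_L\le n^C$. Hence
\begin{equation}\label{eq:crude}
   u\le kp\log(\max f_L/\|f_L\|_k)\lesssim n .
\end{equation}
We may therefore assume $b\le n^{1/32}$.

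Write $L=TL_0$ with $L_0$ balanced and $v(L_0)=R$. Put $A=\Sigma(L)$ and
$B=\Sigma(L_0)^{-1}$. After rotating $L_0$, we have
\begin{equation}\label{eq:T}
    T=A^{1/2}B^{1/2}.
\end{equation}
By Lemma~\ref{lem:petty}, $\beta(L_0)\le Cb$. Lemma~\ref{lem:iso}(a) gives
$\|B\|_{\op}\le C(1+b)$, so $\|T\|_{\op}^2\le n^{1/4}$. By \eqref{eq:Psi} and
Lemma~\ref{lem:iso}(c),
\[
  \Psi(T^tT)=\Psi(A)+\Psi(B)+\tr(A-I)(B-I)\lesssim a+(1+b)\Psi(B)\lesssim a+n^{15/16}b .
\]
It remains to prove $u\lesssim b+\Psi(T^tT)$. By \eqref{eq:crude} we may assume
$b+\Psi(T^tT)\le n/N^4$.

Since $L_0$ is balanced,
$\tr(T^tT)^{1/2}\le\E|TX_{L_0}|\le(k\tr T^tT)^{1/2}$. The upper bound,
\eqref{eq:DT} and Lemma~\ref{lem:petty} give
\[
   \D:=\D(L)\le2b+\tfrac12\Psi(T^tT)\le2n/N^4 .
\]
The lower bound is at least $k/2$, because at most $C\Psi(T^tT)$ singular values
of $T$ are smaller than $3/4$. Hence $\Cov(X_L)\preceq Ckn^{1/4}I$.

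Now let $\varrho,\theta$ refer to $L$. From \eqref{eq:D},
\begin{equation}\label{eq:u-rho}
   u=\frac{k^2}{k+p}\Big(\frac{p\D}{k}+\log\E\varrho^p\Big),\qquad
   \E(\varrho-1-\log\varrho)=-\E\log\varrho\le\frac\D k .
\end{equation}
On $\{\varrho\le1+1/p\}$ we have
$\varrho^p-1-p(\varrho-1)\le Cp^2(\varrho-1-\log\varrho)$. Therefore
\[
   \E\varrho^p-1\le Cp^2\D/k+\E[\varrho^p;\,\varrho>1+1/p].
\]
Let $Y=U\varrho\theta$ be uniform in the unit ball of $\|\cdot\|_*$, where $U$ is
independent with density $kt^{k-1}$ on $[0,1]$. Then
$\Cov(Y)\preceq Cn^{-3/4}I$. For $s=1+1/(2p)$, \eqref{eq:u-rho} gives
\[
   \PP(|Y|>s)\le\PP(\varrho>s)\le Cp^2\D/k\le\tfrac12 .
\]
By (F1), $\PP(|Y|>s+t)\le e^{-n^{1/4}t}\,\PP(|Y|>s)$. Since $2p\le n^{1/4}$, it
follows that $\E[|Y|^p;\,|Y|>s]\le Cp^2\D/k$. The event $U\ge1-1/k$ has
probability at least $\frac12$. On it, $\varrho>1+1/p$ implies $|Y|>s$ and
$\varrho^p\le2|Y|^p$. Thus $\E\varrho^p-1\le Cp^2\D/k$, and \eqref{eq:u-rho}
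gives $u\lesssim\D$.
\end{proof}

\section{Covariances of projections}\label{sec:proj}

For $L\subset\R^k$ and $G\in G_{k,k-q}$, put
\[
   \Delta_L(G)=\|\Sigma(P_GL)-P_G\Sigma(L)P_G\| .
\]
This vanishes for ellipsoids. We need to bound it by the Petty deficit when $G$
is random but not uniformly distributed. A Lipschitz estimate will let us change
the distribution.

\begin{lemma}\label{lem:lip}
Let $L\subset\R^k$ be admissible, and suppose that $|P_{e^\perp}L|\lesssim|L|$
for all unit vectors $e$. Then
$|\Delta_L(G)-\Delta_L(G')|\lesssim\|P_G-P_{G'}\|$ on $G_{k,k-q}$.
\end{lemma}

\begin{proof}
Center $L$. It suffices to prove the same bound for $G\mapsto\Cov(P_GL)$. One
can pass from $G$ to $G'$ by at most $q$ plane rotations through the principal
angles, whose sum is $\lesssim\|P_G-P_{G'}\|$. So consider
\[
  G_t=V\oplus\R e_t,\qquad e_t=e\cos t+e'\sin t,
\]
where $e,e'$ are orthonormal vectors in $V^\perp$. Identify $G_t$ with
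$V\oplus\R$, and let $L_t$ be the image of $P_{G_t}L$. The derivative of this
identification has rank at most two and bounded norm, and
$\|\Cov(L_t)\|_{\op}\lesssim1$ by Lemma~\ref{lem:rough}. So it is enough to
prove $\|\frac d{dt}\Cov(L_t)\|\lesssim1$ for almost every $t$.

For $y\in P_VL$, let $r(y)$ be the largest norm of a point in the planar fiber
over $y$ of the projection of $L$ onto $V\oplus\operatorname{span}(e,e')$. The
endpoints of the chord of $L_t$ over $y$ lie in $[-r(y),r(y)]$, and they are
$r(y)$-Lipschitz in $t$. Hence, for every polynomial $Q$,
\begin{equation}\label{eq:move}
  \Big|\int_{L_t}Q-\int_{L_{t'}}Q\Big|\le2|t-t'|\int_{P_VL}r(y)\max_{|s|\le r(y)}|Q(y,s)|\,dy .
\end{equation}
In particular $\Cov(L_t)$ is Lipschitz in $t$. We estimate its derivative at a
point of differentiability, which we may take to be $t=0$.

First, $\|r\|_4\lesssim1$ for the uniform measure on $P_VL$. Indeed, write the
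chord of $L_0$ over $y$ as $[s_-(y),s_+(y)]$, and let $\ell$ be its length. As
$s_-$ is convex and $s_+$ is concave, some affine function $l$ lies between
them. For the uniform measure on $L_0$ we have
$\E\ell^2\le12\,\E s^2\lesssim1$ and $|l|\le|s|+\ell$. The mean of $\ell$ over
$P_VL$ is at most its mean over $L_0$. So (F4), Lemma~\ref{lem:rough}(a) and
(F3) bound the $L^4$ norms of $\ell$ and $l$ on $P_VL$. Finally
$|s_\pm|\le|l|+\ell$, and the same argument applies to $e'$ in place of $e$.

Let $A$ be symmetric with $\|A\|=1$, and let $\bar x$ be the centroid of $L_0$.
Put
\[
  Q(x)=\ip{A(x-\bar x)}{x-\bar x}-\tr A\Cov(L_0)=Q_0(y)+sQ_1(y)+s^2Q_2 .
\]
The mean of $Q$ over $L_t$ is $\tr A(\Cov(L_t)-\Cov(L_0))+O(t^2)$. By (F1), $Q$
has $L^2$ norm $\lesssim1$ on $L_0$. We have $|Q_2|\le1$. The affine function
$Q_1$ has gradient of norm at most $2$, and $|Q_1(0)|\le2|\bar x|\lesssim1$. By
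Lemma~\ref{lem:rough} and (F3), $Q_1$ and then $Q_0$ have $L^2$ norms
$\lesssim1$ on $L_0$ and on $P_VL$. Now \eqref{eq:move} and
Lemma~\ref{lem:rough}(c) give
\[
  \Big|\frac d{dt}\tr A\Cov(L_t)\Big|_{t=0}\Big|\lesssim\frac{|P_VL|}{|L_0|}\lesssim1 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:commute}
For every admissible $L\subset\R^k$ and every probability measure $\pi$ on
$G_{k,k-q}$,
\[
   \int\Delta_L(G)^2\,d\pi(G)\lesssim b(L)+\frac{a(L)+H(\pi)}{n}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rough}, $\Delta_L\lesssim1$. So we may assume that $b=b(L)$ is
smaller than a suitable absolute constant. Write $L=TL_0$ as in \eqref{eq:T}.
Then $\beta(L_0)\le Cb\le1$. By Lemma~\ref{lem:iso}, $L_0$ is admissible,
$a(L_0)\lesssim b$, and
\begin{equation}\label{eq:Tbounds}
   \|T^{\pm1}\|_{\op}\lesssim1,\qquad \|T-I\|^2\lesssim a(L)+b .
\end{equation}
The bound in Lemma~\ref{lem:iso}(a) passes from $L_0$ to $L$ with a loss
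$\lesssim1$. Hence Lemma~\ref{lem:lip} applies to $L$.

We first treat $L_0$ and the uniform measure. Put $j=k-q$ and
\[
  s(G)=\frac{S(P_GL_0)}{S(RB^j)},\qquad
  w(G)=\Big(\frac{v(P_GL_0)}R\Big)^{j-1},\qquad
  \delta=(s-w)+(w-1-\log w).
\]
Both terms of $\delta$ are non-negative, the first by the isoperimetric
inequality. By Kubota's formula, $\int s\,dG$ is the ratio of the $(j-1)$st
intrinsic volumes of $L_0$ and $RB^k$. By the Alexandrov--Fenchel inequality,
this ratio is at most $(1+\beta(L_0)/k)^{q+1}$. The inequality
$I_{j,-k}(L_0)\ge1$ of Milman and Yehudayoff \cite{MY}, with Jensen's
inequality, gives $\int\log w\,dG\ge0$. Hence $\int\delta\,dG\lesssim b/k$.

If $\delta(G)\le1/(4k)$, then $w\ge\frac12$ and
$\beta(P_GL_0)=j(s/w-1)\le2k\delta\le1$. Apply Lemma~\ref{lem:iso}(b) to a
dilate of $P_GL_0$, and use $j(w^{2/(j-1)}-1)^2\le C\delta$. This gives
\[
   \|\Sigma(P_GL_0)-P_G\|^2\lesssim k\,\delta(G).
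\]
If $\delta(G)>1/(4k)$, the same bound holds by Lemma~\ref{lem:rough}. Together
with $a(L_0)\lesssim b$, we obtain
\begin{equation}\label{eq:uniform}
   \int\Delta_{L_0}(G)^2\,dG\lesssim b .
\end{equation}

By (F5), there is a coupling of $G_1\sim\pi$ and $G_2\sim\sigma$ with
$\E\|P_{G_1}-P_{G_2}\|^2\le CH(\pi)/k$. Let $G_3=T^{-t}G_2$, so that
$G_3^\perp=TG_2^\perp$. By \eqref{eq:transf} and \eqref{eq:Tbounds},
$\Delta_L(G_3)\lesssim\Delta_{L_0}(G_2)$. Moreover,
\[
  \|P_{G_3}-P_{G_2}\|^2=2\|P_{G_2}P_{G_3^\perp}\|^2
  \le2\|T^{-1}\|_{\op}^2\,\|(T-I)P_{G_2^\perp}\|^2 ,
\]
and $\E\|(T-I)P_{G_2^\perp}\|^2=\frac qk\|T-I\|^2$. Lemma~\ref{lem:lip} gives
\[
  \Delta_L(G_1)\lesssim\Delta_{L_0}(G_2)+\|P_{G_1}-P_{G_2}\|+\|P_{G_2}-P_{G_3}\| .
\]
Square this, take expectations, and use \eqref{eq:Tbounds} and
\eqref{eq:uniform}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

By Proposition~\ref{prop:reduction} and affine invariance,
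Theorem~\ref{thm:gap} holds as soon as some linear image of $K$ satisfies
$\bar u\le k\bar b/2$. Suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
    k\bar b<2\bar u\qquad\text{for every invertible linear image of }K .
\end{equation}
Consider any admissible image. Its $k$-dimensional projections are admissible by
Lemma~\ref{lem:rough}, so $\bar a\lesssim1$. Proposition~\ref{prop:error} and
\eqref{eq:contra} give $\bar u\lesssim\bar a+n^{-1/32}\bar u$, and the last term
can be absorbed. With \eqref{eq:reduction} and \eqref{eq:contra}, we get
\begin{equation}\label{eq:apriori}
   \bar u\lesssim\bar a,\qquad \bar b\lesssim\bar a/n,\qquad H(\nu)\lesssim\bar a\lesssim1 .
\end{equation}

\subsection{The choice of position}

We find an admissible image of $K$ for which
\begin{equation}\label{eq:position}
   \int_{G_{n,k}}\big(\Sigma(P_FK)-P_F\big)\,d\nu(F)=0 .
\end{equation}
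Normalize $K$ so that $\Sigma(K)=I$. Let $\mathcal M_i$ be the compact convex
set of symmetric matrices $M$ with $N^{-i}I\preceq M\preceq N^iI$ and
$\|M-I\|\le N^i$. By Lemma~\ref{lem:rough}, there is an absolute $i$ such that
\[
   \widetilde\Sigma_F:=\Sigma(P_FK)+P_{F^\perp}\in\mathcal M_i\qquad\text{for all }F\in G_{n,k}.
\]
For $M\in\mathcal M_{i+1}$, the body $K_M=M^{-1/2}K$ is admissible. Define the
continuous map
\[
  \Theta(M)=M^{1/2}\,\E\big[\Sigma(P_FK_M)+P_{F^\perp}\big]\,M^{1/2},\qquad F\sim\nu_{K_M}.
\]
By \eqref{eq:transf}, $\Sigma(P_FK_M)=P_FJ_FP_F$, where
$J_F=M^{-1/2}\widetilde\Sigma_{M^{-1/2}F}M^{-1/2}$. Therefore
\[
  \Theta(M)=\E\,\widetilde\Sigma_{M^{-1/2}F}+M^{1/2}(\E Z_F)M^{1/2},
\]
with
\[
  Z_F=P_{F^\perp}(J_F+I)P_{F^\perp}-P_{F^\perp}J_F-J_FP_{F^\perp}.
\]
The first term of $\Theta(M)$ lies in $\mathcal M_i$. For unit vectors
$\xi,\zeta$ we have
$|\ip{Z_F\xi}{\zeta}|\lesssim|P_{F^\perp}\xi|+|P_{F^\perp}\zeta|$. So
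\eqref{eq:opnorm} and \eqref{eq:apriori} give
$\|\E Z_F\|_{\op}\lesssim n^{-1/2}$. The trace norm of $Z_F$ is $\lesssim1$,
since its rank is at most $3q$. Hence $\|\E Z_F\|\lesssim n^{-1/4}$.

It follows that $\Theta$ maps $\mathcal M_{i+1}$ into itself. By Brouwer's
theorem it has a fixed point $M$, and $K_M$ satisfies \eqref{eq:position}. From
now on we write $K$ for $K_M$.

\subsection{Two independent subspaces}

Let $A_F=\Sigma(P_FK)-P_F$, and let $F,F'$ be independent with law $\nu$. By
\eqref{eq:position},
\begin{equation}\label{eq:var}
    2\bar a=\E\|A_F-A_{F'}\|^2 .
\end{equation}
Almost surely $G=F\cap F'$ has codimension $q$ in both $F$ and $F'$. For fixed
$F$, the map $F'\mapsto F\cap F'$ sends the uniform measure to the uniform
measure. So the conditional law of $G$ given $F$ has entropy at most $H(\nu)$,
and likewise given $F'$.

Both $P_GA_FP_G$ and $P_GA_{F'}P_G$ can be compared with the single matrix
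$\Sigma(P_GK)-P_G$. This gives
\[
  \|A_F-A_{F'}\|\le\Delta_{P_FK}(G)+\Delta_{P_{F'}K}(G)
  +2\|A_F(P_F-P_G)\|+2\|A_{F'}(P_{F'}-P_G)\| .
\]
By Proposition~\ref{prop:commute} and \eqref{eq:apriori},
\[
  \E\,\Delta_{P_FK}(G)^2\lesssim\bar b+\frac{\bar a+H(\nu)}n\lesssim\frac{\bar a}n .
\]
By \eqref{eq:opnorm} inside $F$ and \eqref{eq:apriori},
\[
  \E\big[\|A_F(P_F-P_G)\|^2\,\big|\,F\big]
  \le\|A_F\|^2\,\big\|\E[P_F-P_G\,|\,F]\big\|_{\op}\lesssim\frac{\|A_F\|^2}n .
\]
The two terms with $F'$ satisfy the same bounds. Thus \eqref{eq:var} yields
$\bar a\lesssim\bar a/n$, which forces $\bar a=0$. Then $\bar u=0$ by
\eqref{eq:apriori}. Since $\bar b\ge0$, this contradicts \eqref{eq:contra}.
Theorem~\ref{thm:gap} is proved. \qed

\subsection{The chain and its equality cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The step from $n-1$ to $n$ is Petty's inequality, and Theorem~\ref{thm:gap}
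gives all the other consecutive steps in the stated range. Ellipsoids give
equality by affine invariance.

Suppose that equality holds for some $m<k$ in this range. Then it holds in the
step from $m$ to $m+1$. If $m+1=n$, then $K$ is an ellipsoid by the equality
case of Petty's inequality. Otherwise the integrand in \eqref{eq:gap} vanishes
identically, because it is continuous and non-negative and $\nu$ has a positive
density. So every $(m+1)$-dimensional projection of $TK$ is an ellipsoid, and
hence every two-dimensional projection of $K$ is an ellipse.

The odd part of the support function $h_K$ is then linear on every plane, and
therefore linear. We remove it by a translation. Now $h_K^2$ is a quadratic form
on every plane, so it satisfies the parallelogram law. Thus $K$ is an ellipsoid.
\end{proof}

\section{Other integer exponents}\label{sec:exponents}

Milman and Yehudayoff conjectured the same chain for the exponents between $-n$
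and $0$. They proved that $I_{m,p}(K)^{1/m}\ge I_{k,p}(K)^{1/k}$ when $m<k$ and
$-k\le p<0$ \cite{MY}. In our range of dimensions, Theorem~\ref{thm:main}
supplies all the remaining integer exponents.

\begin{corollary}
Let $n$ be sufficiently large and $n-n^\varepsilon\le m<k\le n$. For every
convex body $K\subset\R^n$ and every integer $1\le d\le n$,
\[
    I_{m,-d}(K)^{1/m}\ge I_{k,-d}(K)^{1/k}.
\]
\end{corollary}

\begin{proof}
By the result just quoted, we may assume $d>k$. Then $d\ge n_0$ and
$m\ge n-n^\varepsilon\ge d-d^\varepsilon$, so Theorem~\ref{thm:main} applies
inside every $W\in G_{n,d}$. For $j\le d$, Fubini's theorem gives
\[
  \big(v(K)\,I_{j,-d}(K)^{1/j}\big)^{-jd}=\int_{G_{n,d}}\phi_j(P_WK)^{-jd}\,dW ,
\]
where $\phi_j$ is computed in $W$. By Theorem~\ref{thm:main} and H\"older's
inequality,
\[
  \int\phi_m(P_WK)^{-md}\,dW\le\int\phi_k(P_WK)^{-md}\,dW
  \le\Big(\int\phi_k(P_WK)^{-kd}\,dW\Big)^{m/k}.
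\]
Raising both ends to the power $-1/(md)$ completes the proof.
\end{proof}

\end{document}
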